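\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\def\zz{\mathbb Z}\def\qq{\mathbb Q}\def\rr{\mathbb R}\def\cc{\mathbb C}
\def\ff{\mathbb F}\def\pp{\mathbb P}\def\bA{\mathbb A}
\def\cR{\mathcal R}\def\cO{\mathcal O}\def\cC{\mathcal C}\def\cZ{\mathcal Z}
\def\fm{\mathfrak m}\def\fp{\mathfrak p}\def\fq{\mathfrak q}
\def\ga{\gamma}\def\La{\Lambda}\def\la{\lambda}\def\om{\omega}
\def\al{\alpha}\def\be{\beta}\def\bn{\mathbf n}\def\ii{\mathrm i}
\def\sm{\smallsetminus}\def\zh{\zz[\tfrac12]}

\begin{document}
\title{Domes over dilated curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dome over a closed polygonal curve $\ga\subset\rr^3$ is a surface of unit
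equilateral triangles with boundary~$\ga$. Glazyrin and Pak proved that the
diagonals of a unit rhombus with a dome are algebraically dependent. We
determine which dependences occur, up to a dilation by a power of two. More
generally, for every curve $\ga$ with unit edges and arbitrary real vertices, we
give a necessary and sufficient condition for some dilate $2^k\ga$ to have a dome,
and likewise for some integer dilate~$N\ga$.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Surfaces made of equilateral triangles are flexible enough to span a dense set of
curves with unit edges, yet their boundaries obey algebraic constraints. In this
paper we find all such constraints, provided the triangles are allowed to be small.

An \emph{integral curve} is a closed polygonal curve $\ga=[p_1\ldots p_n]$ in
$\rr^3$ whose edge vectors $u_i=p_{i+1}-p_i$ have unit length. Edges of integer
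length are cut into unit edges, so the \emph{dilate} $N\ga$ is an integral
curve for every integer $N\ge1$. A \emph{dome} over $\ga$ is a compact connected
triangulated surface mapped to $\rr^3$, so that every face becomes a unit
equilateral triangle and the boundary becomes~$\ga$. As in~\cite{GP}, it need not
be orientable, embedded or immersed. Note that $N\ga$ can be domed exactly when
$\ga$ is spanned by equilateral triangles of side~$1/N$.

\begin{question}[Kenyon's problem, see \cite{GP}]
Which integral curves can be domed?
\end{question}

Kenyon asked whether all of them can. Let $\rho(a,b)$ be the \emph{unit rhombus}
with diagonals $a,b>0$, i.e.\ the space quadrilateral with unit edges and these
diagonals; it exists for $a^2+b^2\le4$. The main theorem of Glazyrin and Pak
\cite[Thm~1.2]{GP} says that if $\rho(a,b)$ can be domed, then $P(a^2,b^2)=0$ for
some nonzero $P\in\qq[x,y]$. Our first result identifies these polynomials.

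Let $\La$ be a subring of $\qq$. Call $P\in\La[x,y]$ \emph{$\La$-split} if
$$
P\,=\,\prod_{i=1}^{r}\bigl(x-k_i^2\bigr)\,\prod_{j=1}^{s}\bigl(y-\ell_j^2\bigr)\,+\,Q(x,y),
$$
where $r,s\ge1$, all $k_i,\ell_j\in\La$, $\deg_xQ<r$ and $\deg_yQ<s$.

\begin{thm}\label{t:rhombus}
Let $\rho=\rho(a,b)$ be a unit rhombus.
\begin{enumerate}
\item If $\rho$ can be domed, then $P(a^2,b^2)=0$ for a $\zz$-split~$P$.
\item Some dilate $2^k\rho$ can be domed if and only if $P(a^2,b^2)=0$ for a
$\zh$-split~$P$.
\item Some dilate $N\rho$ can be domed if and only if $P(a^2,b^2)=0$ for a
$\qq$-split~$P$.
\end{enumerate}
\end{thm}

For example, the polynomial $xy-1$ shows that every rhombus $\rho(a,1/a)$, with $a$
transcendental or not, is spanned by equilateral triangles of side $2^{-k}$ for
some~$k$. On the other hand, no dilate of $\rho(\sqrt2,1/\pi)$ can be domed,
although its diagonals are algebraically dependent. See $\S$\ref{ss:further}.

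To treat all curves we need a definition. A \emph{valuation} is a Krull valuation
$|\cdot|:\cc\to\Gamma\cup\{0\}$, where $\Gamma$ is a totally ordered abelian group
written multiplicatively. It need not be onto. Put $\fm=\{x:|x|<1\}$.
A \emph{wall over $\La$} consists of

\smallskip
$\circ$ \ a valuation with $|\la|\le1$ for all $\la\in\La$,

$\circ$ \ a \emph{threshold} $\tau\in\Gamma$ which is not the value of a complex
number, and

$\circ$ \ $\rr$-linear maps $X,Y,Z:\rr^3\to\cc$ with $v\cdot v=X(v)Y(v)+Z(v)^2$.
\smallskip

\noindent
Put $h_+(v)=|X(v)|/\tau$ and $h_-(v)=\tau\,|Y(v)|$. The two \emph{sides} of the
wall and its \emph{group} are
$$
V_\pm=\bigl\{v:\,h_\pm(v)>1,\ h_\pm(v)>h_\mp(v)\bigr\},\qquad
L=\bigl\{v:\,h_+(v)<1,\ h_-(v)<1,\ Z(v)\in\La+\fm\bigr\}.
$$
List, with repetitions, both endpoints of every edge of $\ga$ with $u_i\in V_+$.
We say that $\ga$ is \emph{even} at the wall if this list can be split into pairs
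whose differences lie in~$L$.

\begin{thm}\label{t:main}
Let $\ga\subset\rr^3$ be an integral curve and let $\La$ be a subring of~$\qq$.
\begin{enumerate}
\item If $N\ga$ can be domed for some positive integer $N$ invertible in $\La$,
then $\ga$ is even at every wall over~$\La$.
\item If $\frac12\in\La$, then the converse holds.
\end{enumerate}
\end{thm}

Part~(2) is the heart of the paper. For $\La=\zh$, the theorem solves Kenyon's
problem up to a dilation by a power of two, with no assumption on the number of
edges or on the coordinates. We do not prove the converse for $\La=\zz$, which
would remove the dilation; see Section~\ref{s:big}.

\subsection*{Outline of the paper}
The short Section~\ref{s:nec} proves Theorem~\ref{t:main}(1). The converse takes
Sections~\ref{s:color}--\ref{s:walls}. In Section~\ref{s:rhombi} we deduce
Theorem~\ref{t:rhombus}. Section~\ref{s:big} states what remains open, and earlier
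work is discussed in Section~\ref{s:finrem}.

\subsection*{Notation}
We write $V=\rr^3$. Single bars always denote a valuation, while $\|\cdot\|$ is the
Euclidean length of a vector or a complex number. Let $\bA=\ff_2[V]$ be the group
algebra of $V$, with basis $T^v$, $v\in V$. For a set of vectors $U$, put
$$
\partial_U\ga\,=\,\sum_{i:\ u_i\in U}\bigl(T^{p_i}+T^{p_{i+1}}\bigr)\in\bA.
$$
An element of $\bA$ \emph{vanishes modulo} a subgroup $W\subseteq V$ if its image in
$\ff_2[V/W]$ is zero. Thus $\ga$ is even at a wall if and only if
$\partial_{V_+}\ga$ vanishes modulo~$L$.

We use standard facts from \cite{AM,EP}. In particular, valuations extend to larger
fields, and for every subring $O\subset\cc$ with a prime ideal $\fp$ there is a
valuation with $|O|\le1$ and $\fm\cap O=\fp$. The group $|\cc^\times|$ is divisible,
and every cut in it is filled by an element of a larger ordered group. So, after
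enlarging $\Gamma$, there is a threshold between any two sets of values of which
the first lies strictly below the second.

\section{Curves which can be domed are even}\label{s:nec}

\subsection{Understanding walls}
Fix a wall, and let $V_0=\{v:h_+(v)<1,\ h_-(v)<1\}$. Neither $\tau$ nor $\tau^2$ is
a value, so $V$ is the disjoint union of $V_+$, $V_-$ and $V_0$. Both $V_0$ and $L$
are $\La$-modules, and
\begin{equation}\label{eq:inv}
V_\pm+V_0\,=\,V_\pm\,=\,-V_\pm\,.
\end{equation}
Every unit vector in $V_0$ lies in $L$, since $Z^2=1-XY\equiv1$ modulo~$\fm$.
Put $h(v)=\max\{1,h_+(v),h_-(v)\}$.

\begin{lemma}\label{l:ineq}
Suppose $|u\cdot u|\le1$ and $|v\cdot v|\le1$. Then $|Z(u)|\le h(u)$ and
$$|2u\cdot v|\,\le\,h(u)\,h(v).$$
The last inequality is strict if $u,v$ lie on the same side. If they lie on opposite
sides, it is an equality, and in particular $|2u\cdot v|>1$.
\end{lemma}

\begin{proof}
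We have $|Z(u)|^2\le\max\{1,h_+(u)h_-(u)\}$. Hence $|Z(u)|\le h(u)$, strictly if
$u\notin V_0$. The three terms in
$$2u\cdot v\,=\,X(u)Y(v)+Y(u)X(v)+2Z(u)Z(v)$$
have values $h_+(u)h_-(v)$, \ $h_-(u)h_+(v)$, and at most $|Z(u)Z(v)|$. For opposite
sides exactly one of these equals $h(u)h(v)$, and for the same side none does.
\end{proof}

\begin{lemma}\label{l:coord}
Fix a valuation with $|\La|\le1$, and unit vectors $u,v$ with $|2u\cdot v|>1$.
One can identify $V$ isometrically with $\cc\oplus\rr$ so that $u,v\in\cc$ and
$|u|>|v|$. Define $X,Y,Z$ at $(\om,z)$ to be $\om,\bar\om,z$. Then every
threshold $|v|<\tau<|u|$ gives a wall with $u\in V_+$ and $v\in V_-$.
\end{lemma}

\begin{proof}
Identify the plane of $u,v$ with $\cc$. Then $\bar u=1/u$, $\bar v=1/v$ and
$2u\cdot v=u/v+v/u$, so $|u|\ne|v|$. Conjugating the identification if necessary,
we get $|u|>|v|$. Now $h_+(u)>1>h_-(u)$ and $h_-(v)>1>h_+(v)$.
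\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(1)}\label{ss:nec}
A curve with no two edges on opposite sides is even. Indeed, either it has no edge
in $V_+$, or all its edges outside $V_+$ lie in $L$, and then $\partial_{V_+}\ga$
agrees modulo $L$ with $\partial_V\ga=0$. By Lemma~\ref{l:ineq} this applies to a
unit triangle, where $2u\cdot v=\pm1$.

Sum over the faces of a dome over $N\ga$. As $V_+=-V_+$, the interior edges cancel.
It follows that $\sum_{u_i\in V_+}(T^{Np_i}+T^{Np_{i+1}})$ vanishes modulo~$L$.
Multiplication by $N$ is an automorphism of $V/L$, so $\ga$ is even. \qed

\section{From curves to colorings}\label{s:color}

\subsection{Mapping the proof of Theorem~\ref{t:main}(2)}
Until the end of Section~\ref{s:walls} we assume that $\frac12\in\La$. Given a
$\La$-submodule $W\subseteq V$, consider the graph whose vertices are the unit
vectors outside $W$, with $u,v$ \emph{adjacent} when $2u\cdot v=\pm1$. Its connected
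components are called the \emph{colors} of~$W$.

The proof has three stages. In this section we show that if no allowed dilate of
$\ga$ has a dome, then this is detected by a color of some~$W$. In
Section~\ref{s:val} we extract a valuation from any two colors. In
Section~\ref{s:walls} we separate these colors by a wall with $L\subseteq W$, and
show that one of the resulting walls detects~$\ga$.

\subsection{Chains and surfaces}
Let $H$ be the $\ff_2$-vector space spanned by the unoriented unit segments in $V$,
modulo the boundaries of unit triangles. Translations make it an $\bA$-module.
An integral curve $\ga$ has a class $[\ga]\in H$.

\begin{lemma}\label{l:surface}
If $[\ga]=0$, then $2\ga$ can be domed.
\end{lemma}

\begin{proof}
Attach a unit triangle to each edge of $\ga$. At each vertex, join the two attached
triangles by a nonempty fan of unit triangles. This is possible because any two unit
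vectors are connected by a sequence of $60^\circ$ steps. We obtain an annulus bounded
by $\ga$ and a curve $\ga'$ with $[\ga']=0$.

Take finitely many unit triangles whose boundaries sum to $\ga'$ modulo~$2$. Every
unit segment occurs an even number of times among their sides and the edges of~$\ga'$.
Glue these occurrences in pairs. The component of the annulus is a compact surface with
boundary~$\ga$, and each face has three distinct vertices. Replace every face by the
other three faces of a regular tetrahedron built on it. Now two faces share at most
one edge. Dilating by $2$ and cutting each face into four gives a simplicial surface.
\end{proof}

\subsection{Doubling as a Frobenius map}

\begin{prop}\label{p:obstruct}
Suppose that $N\ga$ cannot be domed for any positive integer $N$ invertible in~$\La$.
Then there are a $\La$-submodule $W\subseteq V$ and a color $A$ of $W$, such that
$\partial_A\ga$ does not vanish modulo~$W$.
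\end{prop}

\begin{proof}
\emph{First case: $\La=\zh$.} Put $t_v=1+T^v$, and for a unit vector $u$ let
$e_u\in H$ be the class of $[0,u]$. If $2u\cdot v=\pm1$, the parallelogram spanned
by $u,v$ consists of two unit triangles. Therefore
\begin{equation}\label{eq:comm}
t_v\,e_u\,=\,t_u\,e_v\,.
\end{equation}
Dilation by $2$ turns a unit triangle into four, so it defines an additive map
$\Phi:H\to H$. It satisfies $\Phi(fx)=f^2\Phi(x)$ for $f\in\bA$, and
$\Phi(e_u)=t_ue_u$. For $q$ a power of two we get
$$
[q\ga]\,=\,\sum_{i}\,T^{qp_i}\,t_{u_i}^{q-1}\,e_{u_i}\,.
$$
These classes are nonzero by Lemma~\ref{l:surface}. Since $f[q\ga]=0$ implies
$f^2[2q\ga]=0$, the radicals of their annihilators increase with~$q$. Their union
$\mathfrak a$ is a proper radical ideal. Let $\fp$ be a minimal prime over
$\mathfrak a$, so that $\mathfrak a\bA_\fp=\fp\bA_\fp$. In the localization $H_\fp$,
all classes $[q\ga]$ are nonzero, and for each $f\in\fp$ and all large $q$, some
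power of $f$ kills~$[q\ga]$.

Let $W=\{v:t_v\in\fp\}$. This is a subgroup, and a $\zh$-module because
$t_{v/2}^2=t_v$. By \eqref{eq:comm}, the element $e_u/t_u\in H_\fp$ is the same for
all $u$ in a color $A$; call it $m_A$. In $H_\fp$ we then have
\begin{equation}\label{eq:qga}
[q\ga]\,=\,\sum_A\,(\partial_A\ga)^q\,m_A\,+\sum_{u_i\in W}T^{qp_i}\,t_{u_i}^{q-1}\,e_{u_i}\,,
\end{equation}
where $A$ runs over the colors of the edges of~$\ga$.

Suppose that every $\partial_A\ga$ vanishes modulo $W$, and hence lies in~$\fp$.
Let $\bA_0$ be the Noetherian ring generated by all $T^{\pm p_i}$, and let
$I=\fp\cap\bA_0$. Let $M\subseteq H_\fp$ be the $\bA_0$-module generated by the
finitely many $m_A$ and $e_{u_i}$ in~\eqref{eq:qga}, and let $M'$ be the submodule of
elements killed by a power of~$I$. Since $I$ is finitely generated,
$[q\ga]\in M'\cap I^{q-1}M$ for all large~$q$. By the Artin--Rees lemma this
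intersection is eventually zero, a contradiction.

\smallskip\noindent
\emph{Second case: general $\La$.} Choose positive integers $N_j$ invertible in $\La$,
so that for each $\la\in\La$ we have $\la N_j\in\zz$ for all large~$j$. The first case,
applied to $N_j\ga$, gives $W_j$ and $A_j$. Fix a nonprincipal ultrafilter on the
indices, and use ``almost all'' in its sense. Define the $\La$-module
$$
W\,=\,\{v:\ \text{for each }\la\in\La,\ \ \la N_jv\in W_j\ \text{ for almost all }j\}.
$$
A vector outside $W$ is outside almost all $W_j$. So the set $A'$ of unit vectors
outside $W$ which lie in almost all $A_j$ is a union of colors of~$W$. Suppose
$\partial_{A'}\ga$ vanishes modulo~$W$. Edges in $W$ contribute nothing modulo $W$,
so $\partial_{A_j}\ga$ vanishes modulo $W$ for almost all~$j$. Then
$\partial_{A_j}(N_j\ga)$ vanishes modulo $W_j$ for almost all $j$, which is false.
Hence one of the colors in $A'$ is as required.
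\end{proof}

\section{From colorings to valuations}\label{s:val}

In this section and the next, $W\subseteq V$ is a fixed $\La$-submodule. Denote by
$\cR$ the ring of real numbers which are integral over~$\zh$.

\subsection{Algebraic angles}
Opposite unit vectors outside $W$ have the same color. Indeed, write $u=b+b'$
with unit vectors $b,b'$. One of them is outside $W$, and it is adjacent to~$\pm u$.

\begin{lemma}\label{l:flip}
Let $u,v$ have different colors, and suppose $c=u\cdot v>-\frac12$. Then
$(1+c)^{-k}(u+v)\in W$ for all $k\ge1$.
\end{lemma}

\begin{proof}
The vector $s=u+v$ has length greater than~$1$, so there are two unit vectors
$b\perp u-v$ with $b\cdot s=1$. For each of them $b\cdot u=b\cdot v=\frac12$, which
forces $b\in W$. Thus $u-b$ and $v-b$ are unit vectors outside $W$, adjacent to $u$
and $v$ respectively. They have difference $u-v$ and sum $s-2b$, of the same length
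as~$s$. So the two new pairs are $(g^{\pm1}u,g^{\pm1}v)$, where $g$ is a rotation
about $u-v$ which moves $s$ by distance~$2$.

Iterating, we get $g^js-s\in W$ for all $j\in\zz$, and hence $(2-g-g^{-1})^ks\in W$.
On the plane orthogonal to $u-v$, the operator $2-g-g^{-1}$ is the scalar
$4/\|s\|^2=2/(1+c)$.
\end{proof}

\begin{lemma}\label{l:alg}
Let $u,v$ have different colors, and suppose $m\,u\cdot v\in\cR$ for a positive
integer~$m$. Then $m^ku\in W$ for some~$k$. In particular, unit vectors outside $W$
with inner product in $\cR$ have the same color.
\end{lemma}

\begin{proof}
Let $c=u\cdot v$, and let $W'$ be the $\zz[\frac1{2m}]$-span of~$W$. Suppose first
that $-\frac12<c<\frac12$. Since $1+c$ is integral over $\zz[\frac1{2m}]$, the number
$1$ is a $\zz[\frac1{2m}]$-linear combination of the negative powers of $1+c$.
Lemma~\ref{l:flip} gives $u+v\in W'$. Replacing $v$ by $-v$ gives $u-v\in W'$, so
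$u,v\in W'$.

In general, let $\bn$ be a unit normal to $u$ and~$v$. If $u\notin W'$, then one of the
unit vectors $w=\frac14u\pm\frac{\sqrt{15}}4\bn$ is outside $W'$. Its color differs
from that of $u$ or from that of~$v$. As $w\cdot u=\frac14$ and $w\cdot v=\frac c4$,
the previous paragraph gives $w\in W'$, a contradiction.
\end{proof}

\subsection{Generic rotations}
We will have to rotate finitely many vectors while keeping all of them outside~$W$.
This rests on the following form of Weil's bound for Kloosterman sums, see~\cite{MMST}:
for odd $q$, the sum of a nontrivial additive character of $\ff_q^2$ over the circle
$\al^2+\be^2=1$ has modulus at most $2\sqrt q$. The circle has at least $q-1$ points.

\begin{lemma}\label{l:rot}
Let $F\subset V\sm W$ be finite, let $w$ be a unit vector, and let $d\in V$ satisfy
$\cR\,(w\times d)\not\subseteq W$. Let $\Pi$ be a finite set of odd primes. Then there
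is a rotation $g$ about $w$, through an angle $\theta$, such that
$$gF\cap W=\varnothing,\qquad \cR\,gd\not\subseteq W,\qquad m\cos\theta\in\cR$$
for some positive integer $m$ with no prime factor in~$\Pi$.
\end{lemma}

\begin{proof}
Replacing $d$ by an $\cR$-multiple, assume $w\times d\notin W$. The group $V/W$ has no
$2$-torsion. So for each $x\in F\cup\{w\times d\}$ there is a character $\psi_x$ of
$V/W$ with $\psi_x(x)\ne1$, whose values are roots of unity of order a power of one
odd prime. Add these primes to~$\Pi$.

Let $K=\qq(\cos(\pi/2^j))\subset\rr$, with $j$ large. Let $\cO$ be the ring of elements
of $K$ which are integral at all primes above~$\Pi$, and let $q$ be the least size of
a residue field at these primes. A quadratic extension of such a field has a root of
unity of order $2^{j+1}$, so $q\to\infty$ with~$j$. For $(\al,\be)\in\cO^2$ put
$$g_{\al,\be}\,x\,=\,(x\cdot w)\,w+\al\,\bigl(x-(x\cdot w)w\bigr)+\be\,w\times x.$$
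This is a rotation with cosine $\al$ when $\al^2+\be^2=1$. For any $y\in V$, the
character $\la\mapsto\psi_x(\la y)$ of $\cO$ has finite order, because the ring of
integers of $K$ is finitely generated and denominators in $\cO$ are prime to~$\Pi$.
Hence there is a power $D$ of $\prod_{p\in\Pi}p$, such that the values
$\psi_x(g_{\al,\be}x)$ for $x\in F$, and $\psi_{w\times d}(\la g_{\al,\be}d)$, depend
only on $\al,\be,\la$ modulo~$D$. Let $\cC$ be the circle $\al^2+\be^2=1$ in
$(\cO/D)^2$. Each of its points lifts to the circle over $\cO$, by Hensel's lemma and
weak approximation on a rational conic.

We claim that a nontrivial character $\psi$ of $(\cO/D)^2$ has mean $O(q^{-1/2})$
on~$\cC$, with an absolute constant. Reduction maps between the circles have fibers
of equal size. By the Chinese remainder theorem it is therefore enough to work modulo
a prime power $\fq^e$, with $\psi$ nontrivial on $\fq^{e-1}\cO^2$. For $e=1$ use Weil's
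bound. For $e\ge2$, the fibers of reduction modulo $\fq^{e-1}$ are the sets
$(\al,\be)+\fq^{e-1}(-\be,\al)$. The sum over a fiber is zero unless $\psi$ is trivial on
$\fq^{e-1}(-\be,\al)$. This happens for at most one direction modulo $\fq$, and so over
at most two points of the circle modulo~$\fq$. The claim follows.

Let $r$ be the size of $F$. Expand in characters:
$$f(\al,\be)\,:=\,\prod_{x\in F}\bigl(1-\psi_x(g_{\al,\be}\,x)\bigr)\,=\,\sum_\psi c_\psi\,\psi(\al,\be).$$
There are at most $2^r$ terms, and $\sum\|c_\psi\|\le2^r$. By the Cauchy--Schwarz
inequality, $\sum\|c_\psi\|^2\ge2^{-r}\|f(1,0)\|^2$, a positive number independent
of~$j$. By the claim, the mean of $\|f\|^2$ on $\cC$ is
$\sum\|c_\psi\|^2+O(4^rq^{-1/2})$. Since $\|f\|\le2^r$, the proportion of points of
$\cC$ with $f\ne0$ stays bounded away from zero as $j\to\infty$.

On the other hand, consider the pairs $(\al,\be)$ for which $\psi_{w\times d}$ is
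trivial on $\cO g_{\al,\be}d$. If there are any, they form a coset of a submodule
which does not contain $(0,1)$. So they lie on an affine line modulo some $\fq$, and make
up a proportion at most $2/(q-1)$ of~$\cC$. For large $j$, take a point of $\cC$
outside this set with $f\ne0$, and lift it to a rotation~$g$. Every class in $\cO/D$
contains an algebraic integer, so $\cR\,gd\not\subseteq W$. The other two properties
hold by construction.
\end{proof}

\subsection{Pivots}
Fix two different colors $A,B$. A unit vector $w$ is a \emph{pivot} if
$w\cdot a\in\cR$ and $w\cdot b\in\cR$ for some \emph{witnesses} $a\in A$, $b\in B$.
By Lemma~\ref{l:alg}, the $\zh$-span $W_0$ of all pivots is contained in~$W$.

For $(u,v)\in A\times B$, let $c=u\cdot v$, let $\bn$ be a unit normal to $u,v$, and let
$u^*,v^*$ be the basis dual to $u,v$ in their plane. Thus
\begin{equation}\label{eq:dual}
u=u^*+c\,v^*,\qquad \|u^*\pm v^*\|^2=\frac2{1\pm c}\,.
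\end{equation}
The vector $\bn$ is a pivot. So are the two unit vectors $\la u^*\pm\be\bn$ whenever
$\la\in\cR$ is close to zero. Adding them and rescaling by powers of two, we get
$\cR u^*\subseteq W_0$, and similarly $\cR v^*\subseteq W_0$. Write $J_w$ for the
operator $x\mapsto w\times x$.

\begin{lemma}\label{l:closure}
For all pivots $w_1,\ldots,w_k$, all $(u,v)\in A\times B$ and $y\in\{u^*,v^*\}$, we have
$$\cR\,J_{w_1}\cdots J_{w_k}\,y\,\subseteq\,W.$$
\end{lemma}

\begin{proof}
Use induction on $k$; the case $k=0$ was just proved. Let $a_i,b_i$ be witnesses
for~$w_i$. Choose finite connected sets $F_A\subseteq A$ and $F_B\subseteq B$ containing
$u,a_1,\ldots,a_k$ and $v,b_1,\ldots,b_k$, respectively. For each of $a_1,b_1$ which has
finite order in $V/W$, put a prime factor of that order into~$\Pi$.

Suppose the statement fails. Apply Lemma~\ref{l:rot} with $F=F_A\cup F_B$, $w=w_1$ and
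$d=J_{w_2}\cdots J_{w_k}y$. With $t=a_1\cdot w_1\in\cR$, we have
$a_1\cdot ga_1=t^2+(1-t^2)\cos\theta$. By the choice of $\Pi$, no vector $m^ia_1$ lies
in~$W$. Lemma~\ref{l:alg} now shows that $ga_1\in A$. The set $gF_A$ is connected
and avoids $W$, so $gF_A\subseteq A$. Similarly, $gF_B\subseteq B$.

It follows that $gw_2,\ldots,gw_k$ are pivots and that $(gu,gv)\in A\times B$. Since
$gd=J_{gw_2}\cdots J_{gw_k}\,gy$, the induction hypothesis gives $\cR\,gd\subseteq W$.
This contradicts the choice of~$g$.
\end{proof}

\subsection{The valuation}

\begin{prop}\label{p:val}
There is a valuation with $|\La|\le1$, such that
\begin{equation}\label{eq:V}
|u\cdot v|>1\qquad\text{for all }u\in A,\ v\in B.
\end{equation}
\end{prop}

\begin{proof}
Let $E\subseteq W$ be the $\La$-span of all sets in Lemma~\ref{l:closure}. It is stable
under $J_x$ for every $x\in W_0$. Consider the ring
$O=\{t\in\rr:\,tE\subseteq E\}$, which contains~$\La$.

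Let $(u,v)\in A\times B$ and $x=u^*\pm v^*$. The orthogonal projection onto $\rr\bn$ is
$\pi=1+J_\bn^2$, and $J_{\bn\times x}=J_\bn J_x-J_xJ_\bn$. Since $x\perp\bn$, we have
$$J_x^2+J_{\bn\times x}^2\,=\,-\|x\|^2\,(1+\pi),\qquad (1+\pi)^{-1}=1-\tfrac12\pi.$$
Thus $\|x\|^2\in O$. By \eqref{eq:dual}, this means that $1/(1\pm c)\in O$. The ring $O$
is not a field, for otherwise $c\in O$ and $u=u^*+cv^*\in W$. Take a maximal ideal
$\fp\ne0$ of $O$, and a valuation with $|O|\le1$ and $\fm\cap O=\fp$. Then
\begin{equation}\label{eq:weak}
|1-u\cdot v|\ge1\qquad\text{for all }u\in A,\ v\in B.
\end{equation}

Suppose $|c|\le1$ for some pair $(u,v)$. Then $1/(1+c)\in O\sm\fp$ is invertible
modulo $\fp$, so $c$ is congruent modulo $\fm$ to an element of~$O$. Choose $s\in O$ with
$|1-c/2-s|<1$. Since $\fp$ is a nonzero $\zh$-module, it is dense in~$\rr$. So we may take
$s$ close to zero in the usual topology. There are then two unit vectors of the form
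$u/2+sv^*\pm\be\bn$. Their sum $u+2sv^*$ is outside $W$, so one of them, say $e$, is
outside~$W$. As $e\cdot u=\frac12$, we have $e\in A$. But $e\cdot v=c/2+s$, contrary
to~\eqref{eq:weak}.
\end{proof}

\section{From valuations to walls}\label{s:walls}

\subsection{Tight walls}
If a wall has $L\subseteq W$, then every color lies on one side of it. Indeed, no unit
vector outside $W$ is in $V_0$, and adjacent vectors are not on opposite sides by
Lemma~\ref{l:ineq}. Call such a wall \emph{tight} for colors $A,B$ if they lie on opposite
sides, and the ring $\{x\in\rr:|x|\le1\}$ is maximal among the valuation rings of $\rr$
which contain no product $u\cdot v$ with $u\in A$, $v\in B$.

\begin{prop}\label{p:wall}
Every two different colors have a tight wall over~$\La$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:val} and Zorn's lemma, there is a valuation ring of $\rr$ which
contains $\La$ and is maximal subject to~\eqref{eq:V}. Extend its valuation to~$\cc$, and
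note that $|2|=1$. Fix $(u,v)\in A\times B$ and use the coordinates of
Lemma~\ref{l:coord}, with $\bn=(0,1)\in W$. For $e=(\om,z)$ and $f=(\eta,z')$ we have
\begin{equation}\label{eq:dot}
2e\cdot f\,=\,\om\bar\eta+\bar\om\eta+2zz'.
\end{equation}
Let $P_A$ consist of $u$ and of all $\ii su\notin W$ with $-1<s<1$ and $|s|\le1$.
Define $P_B$ in the same way from~$v$. Every $\om\in P_A$ is the first coordinate of
some $(\om,z)\in A$ with $|z|\le1$. Indeed, for $\om=\ii su$ one of the two vectors
$(\om,\pm\sqrt{1-s^2})$ is outside $W$, and it is orthogonal to~$u$. The same holds
for~$P_B$. Since $|\om\bar\eta|/|\bar\om\eta|=|u/v|^2>1$, formulas \eqref{eq:V}
and~\eqref{eq:dot} give
\begin{equation}\label{eq:gap}
|\om\bar\eta|>1\qquad\text{for all }\om\in P_A,\ \eta\in P_B.
\end{equation}
Call a threshold \emph{admissible} if $|\bar\eta|^{-1}<\tau<|\om|$ for all such
$\om,\eta$. In particular, this implies $|v|<\tau<|u|$.

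\smallskip\noindent
\emph{Step 1: If $\tau$ is admissible, $|\zeta|<\tau$ and $|\bar\zeta|<1/\tau$, then
$\zeta\in W$. The same is true for any coarser valuation, with the same sets $P_A,P_B$.}

Write $\zeta=\om+\eta$, where $\om=\ii su$, $\eta=\ii tv$ and $s,t\in\rr$. We have
$h_-(\om)<h_+(\om)$ unless $s=0$, and $h_+(\eta)<h_-(\eta)$ unless $t=0$. Therefore
$$\max\{h_+(\om),h_-(\eta)\}\,=\,\max\{h_+(\zeta),h_-(\zeta)\}\,<\,1.$$
In particular $|s|<1$, and this inequality passes from a coarser valuation to the
original one. If $\om\notin W$, then some $2^{-j}\om$ lies in $P_A$, which gives
$h_+(\om)>1$. Hence $\om\in W$, and similarly $\eta\in W$.

\smallskip\noindent
\emph{Step 2: Call $r\in\rr$ bad if $|r|<1$ and $r\bn\notin W$. If $r$ is bad, then
$|r^k\om\bar\eta|>1$ for all $k\ge0$, $\om\in P_A$ and $\eta\in P_B$.}

Multiplying $r$ by $\pm2^{-j}$, assume $-1<r<0$. Let $\Omega\supseteq P_A$ be the set of
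all $\om$ such that $(\om,z)\in A$ for some $|z|\le1$, and $|\om\bar\eta|>1$ for all
$\eta\in P_B$. It is enough to find, for each $\om\in\Omega$, some $\om'\in\Omega$ with
$|\om'|\le|r\om|$. If there is one in $P_A$, we are done. Otherwise there is an admissible
threshold with $|r\om|<\tau<|\om|$.

Let $e=(\om,z)\in A$ with $|z|\le1$. As $e'=(\om',1+r)$ runs over the unit vectors with
this last coordinate, the product $t=e\cdot e'$ covers an interval. Choose $e'$ so that
$t\in\zh$ and $|t-z(1+r)|=1$. This is possible because of two dyadic numbers $t$ and
$t+2^{-j}$, at least one has the latter property. For $\mu=\om\bar\om'$ we get
$$|\mu+\bar\mu|=1,\qquad |\om'\bar\om'|=|r(2+r)|=|r|,\qquad |\mu\bar\mu|\le|r|<1.$$
Thus one of $\mu,\bar\mu$ has value~$1$. Reflecting $\om'$ in the line $\rr\om$ exchanges
them, so we may assume $|\mu|=1$. Then $|\bar\om'|=1/|\om|$ and $|\om'|=|r\om|$.

By Step~1, we have $\om'\in W$. Hence $e'\equiv r\bn$ modulo $W$, and $e'\in A$ by
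Lemma~\ref{l:alg}. Finally, for $\eta\in P_B$ we have
$|\bar\om'\eta|=|\eta\bar\eta|/|\om\bar\eta|<1$. Now \eqref{eq:V} and \eqref{eq:dot} force
$|\om'\bar\eta|>1$, so $\om'\in\Omega$.

\smallskip\noindent
\emph{Step 3: The wall.} Coarsen the valuation by adjoining to its ring the inverses of all
bad numbers. By Step~2, the inequalities \eqref{eq:gap} survive. So the new valuation has
an admissible threshold, which defines a wall with $u\in V_+$ and $v\in V_-$. The new
maximal ideal contains no bad number. Together with Step~1 and $\La\bn\subseteq W$, this
shows that $L\subseteq W$. Consequently $A\subseteq V_+$ and $B\subseteq V_-$, and the new
valuation satisfies \eqref{eq:V} by Lemma~\ref{l:ineq}. By maximality, its ring meets $\rr$
in the ring we started with. So the wall is tight.
\end{proof}

\subsection{Tight walls do not cross}
Different pairs of colors may lead to different valuations. The next lemma shows that their
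walls nevertheless fit together.

\begin{lemma}\label{l:cross}
For any two tight walls, some side of the first and some side of the second have no unit
vector in common.
\end{lemma}

\begin{proof}
Suppose not. Then there are unit vectors $x_1,\ldots,x_4$, such that the first wall
separates $x_1,x_2$ from $x_3,x_4$, and the second separates $x_1,x_3$ from $x_2,x_4$.
Let $|\cdot|_i$ be the valuation of wall $i$, let $O_i\subset\rr$ be its real valuation
ring, and let $L_i$ be its group. By Lemma~\ref{l:ineq}, the number
$$\la\,=\,\frac{(x_1\cdot x_2)(x_3\cdot x_4)}{(x_1\cdot x_3)(x_2\cdot x_4)}$$
satisfies $|\la|_1<1<|\la|_2$. So the ring $O$ generated by $O_1$ and $O_2$ is strictly
larger than both. It is a valuation ring of $\rr$; denote its valuation by~$|\cdot|$.

By tightness, there are unit vectors $a_i,b_i\notin W$ on opposite sides of wall $i$ with
$c_i=a_i\cdot b_i\in O$. Since $|c_i|_i>1$, both $c_i$ and $1-c_i^2$ are units of~$O$. Let
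$\bn_i$ be a unit normal to $a_i,b_i$, and put
$$M_i=Oa_i+Ob_i+O\bn_i,\qquad
\nu_i(x)=\max\bigl\{|x\cdot a_i|,\,|x\cdot b_i|,\,|x\cdot\bn_i|\bigr\}.$$
The Gram matrix of this basis is invertible over $O$, so $M_i$ is self-dual:
$x\in M_i$ if and only if $\nu_i(x)\le1$. Also, $|x\cdot y|\le\nu_i(x)$ for $y\in M_i$.

Apply Lemma~\ref{l:ineq} to wall~$i$. The vector $\bn_i$ is on neither side, and all three
basis vectors have $h\le|c_i|_i$. So the inner product of a unit vector $x$ with a basis
vector has $|\cdot|_i$-value at most $h(x)|c_i|_i$. Recall that $|c_i|=1$. If $x$ is on
neither side, we get $x\in M_i$. If $x$ is on the side of $a_i$, then
$h(x)\le|x\cdot b_i|_i$, and we get $\nu_i(x)=|x\cdot b_i|$. Similarly,
$\nu_i(y)=|y\cdot a_i|$ for a unit vector $y$ on the side of~$b_i$. For such $x,y$ we have
$|(x\cdot y)\,c_i|_i=|(x\cdot b_i)(y\cdot a_i)|_i$. Therefore
\begin{equation}\label{eq:mult}
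|x\cdot y|=\nu_i(x)\,\nu_i(y)\quad\text{for unit vectors on opposite sides of wall $i$.}
\end{equation}

Suppose $M_1\ne M_2$. By self-duality neither contains the other, so there are unit vectors
$y_1\in M_1\sm M_2$ and $y_2\in M_2\sm M_1$. Then $y_2$ lies on a side of the first wall,
and $y_1$ on a side of the second. One of $x_1,\ldots,x_4$, call it $x$, is opposite to
$y_2$ for the first wall and opposite to $y_1$ for the second. By~\eqref{eq:mult},
$$\nu_2(x)\,\ge\,|x\cdot y_2|\,=\,\nu_1(x)\,\nu_1(y_2)\,>\,\nu_1(x).$$
In the same way $\nu_1(x)>\nu_2(x)$, which is absurd.

Thus $a_1\in M_1=M_2$. Among $1$ and the coordinates of $a_1$ in the basis of $M_i$, let
$\kappa_i$ have the largest $|\cdot|_i$-value. Then $\epsilon_i=1/(\kappa_ic_i^2)$ is a
unit of~$O$. For $t\in\epsilon_iO_i$, the quantities $h_+$, $h_-$ and $|Z|_i$ of wall $i$
are less than $1$ at $ta_1$, so $ta_1\in L_i$.

The rings $O_1,O_2$ contain the maximal ideal of $O$, and their images are independent
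valuation rings of its residue field. The approximation theorem \cite[Thm~2.4.1]{EP} says
that two independent valuations allow simultaneous approximation of any two elements to any
accuracy. It gives $t\in\epsilon_1O_1$ with $1-t\in\epsilon_2O_2$. Then
$a_1=ta_1+(1-t)a_1\in L_1+L_2\subseteq W$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(2)}
Suppose $\ga$ is even at every wall over $\La$, but no allowed dilate can be domed. Take
$W$ and $A$ from Proposition~\ref{p:obstruct}, and let $\mathcal K$ be the finite set of
colors of the edges of~$\ga$. For every two of them choose a tight wall. The side $V_+$ of
each wall has an indicator function $\mathcal K\to\ff_2$. Let $\mathcal F$ be the linear
span of these functions and of the constant~$1$.

By Lemma~\ref{l:cross}, for two such indicators $\phi,\phi'$, one of the products
$(\phi+\delta)(\phi'+\delta')$ with $\delta,\delta'\in\ff_2$ is zero. Hence
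$\phi\phi'\in\mathcal F$. So $\mathcal F$ is an algebra which separates points, and it
contains all functions on~$\mathcal K$.

Consider the linear map $\phi\mapsto\sum_{C\in\mathcal K}\phi(C)\,\partial_C\ga$ with values
in $\ff_2[V/W]$. Edges in $W$ contribute nothing there. So the constant $1$ goes to
$\partial_V\ga=0$. The indicator of a side goes to $\partial_{V_+}\ga$, which is zero since
$\ga$ is even and $L\subseteq W$. Thus the map is zero, and $\partial_A\ga$ vanishes
modulo~$W$. This contradiction completes the proof. \qed

\section{Diagonals of rhombi}\label{s:rhombi}

\subsection{Proof of Theorem~\ref{t:rhombus}}
The three parts follow from Theorem~\ref{t:main} and the next lemma, applied to
$\La=\zz$, $\zh$ and~$\qq$.

\begin{lemma}\label{l:rhombus}
For every subring $\La\subseteq\qq$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\rho(a,b)$ is even at every wall over $\La$;
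\item[(b)] for every valuation with $|\La|\le1$: if $|b|>1$ then $a\in\La+\fm$, and if
$|a|>1$ then $b\in\La+\fm$;
\item[(c)] $P(a^2,b^2)=0$ for a $\La$-split polynomial~$P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the vertices so that $d=p_3-p_1$ has length~$a$. Then
\begin{equation}\label{eq:rh}
b^2=2+2u_1\cdot u_4,\qquad a^2=d\cdot d=2d\cdot u_1=-2d\cdot u_4.
\end{equation}
If $d\in V_0$, then $a^2\equiv Z(d)^2$ modulo $\fm$, so in this case $d\in L$ if and only if
$a\in\La+\fm$.

(a)$\Rightarrow$(b). If $|b|>1$, Lemma~\ref{l:coord} gives a wall with $u_1\in V_+$ and
$u_4\in V_-$. The vertex $p_1$ occurs once in the list of endpoints. It cannot be paired
with $p_2$ or $p_4$, since $u_1,u_4\notin L$. So $d\in L$ and $a\in\La+\fm$. The other
implication is symmetric.

(b)$\Rightarrow$(a). By $\S$\ref{ss:nec} we may assume that both sides of the wall contain
edges. If no two consecutive edges were on opposite sides, then two edges would be on
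opposite sides and the other two in $V_0$. This contradicts \eqref{eq:inv}, as the edges sum
to zero. By symmetry, let $u_1\in V_+$ and $u_4\in V_-$. Then $|b|>1$, so $a\in\La+\fm$. By
\eqref{eq:rh} and Lemma~\ref{l:ineq}, the vector $d$ is on neither side. Hence $d\in L$.
Now $u_2=d-u_1\in V_+$ and $u_3=-d-u_4\in V_-$, and the list $p_1,p_2,p_2,p_3$ pairs off.

(c)$\Rightarrow$(b). Put $x=a^2$, $y=b^2$, and let $|y|>1$. If $|x|>1$, the product term of
$P$ has a larger value than $Q$, which is impossible. So $|x|\le1$ and
$\prod_i|x-k_i^2|\cdot|y|^s\le|y|^{s-1}$. Hence $a\equiv\pm k_i$ modulo $\fm$ for some~$i$.

(b)$\Rightarrow$(c). Let $\cZ$ be the Zariski closure of the point $(a^2,b^2)$ in the scheme
$\pp^1\times\pp^1$ over $\La$, with coordinates $x=x_1/x_0$ and $y=y_1/y_0$. Let $\cZ_\infty$ be
its closed subset $x_0y_0=0$. Every point of $\cZ$ is the center of a valuation with
$|\La|\le1$. By~(b), every point of $\cZ_\infty$ satisfies $x_1=k^2x_0$ or $y_1=k^2y_0$ for
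some $k\in\La$. Apply this to the finitely many generic points of $\cZ_\infty$. Adding
factors if necessary, we get a form
$$G\,=\,\prod_{i=1}^r\,(x_1-k_i^2x_0)(y_1-\ell_i^2y_0),\qquad r\ge1,$$
which vanishes on $\cZ_\infty$. Work in the graded ring of forms over $\La$ of bidegrees
$(j,j)$, whose $\operatorname{Proj}$ is $\pp^1\times\pp^1$. There $G$ lies in every homogeneous
prime containing $x_0y_0$ and the ideal of $\cZ$, and hence in the radical of the ideal
which they generate. So $G^k+x_0y_0Q$ vanishes on $\cZ$, for some $k\ge1$ and some form $Q$ of
bidegree $(kr-1,kr-1)$. Setting $x_0=y_0=1$ gives a $\La$-split polynomial.
\end{proof}

For instance, the domed rhombi from the proof of \cite[Lemma~2.1]{GP} satisfy
$b^2(3-a)=4(2-a)$. The corresponding $\zz$-split polynomial is $(x-9)(y-4)^2-24y+80$.

\subsection{Further applications}\label{ss:further}
When one of the diagonals is algebraic, the condition in \cite[Thm~1.2]{GP} holds
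automatically. The actual answer is arithmetic.

\begin{cor}
{\rm(1)} If $a$ is algebraic and irrational, and $b$ is transcendental, then no dilate of
$\rho(a,b)$ can be domed.

{\rm(2)} Let $p$ be an odd prime. Some dilate $2^k\rho(\sqrt2,1/p)$ can be domed if and only if
$p\equiv\pm1\pmod 8$.
\end{cor}

\begin{proof}
Use Theorem~\ref{t:main} and Lemma~\ref{l:rhombus}(b). For~(1), take a valuation which is
trivial on $\overline\qq$ and has $|b|>1$. Then $a\notin\qq+\fm$. In~(2) we always have
$|\sqrt2|\le1$, and $|1/p|>1$ means that the residue characteristic is~$p$. For such
valuations, $\sqrt2\in\zh+\fm$ if and only if $2$ is a square modulo~$p$.
\end{proof}

\begin{cor}
If all products $u_i\cdot u_j$ are algebraic, then some dilate $N\ga$ can be domed. If they are
integral over $\zh$, then $N$ can be taken to be a power of two.
\end{cor}

\begin{proof}
Take $\La=\qq$ or $\La=\zh$, respectively. At every wall $|2u_i\cdot u_j|\le1$, so no two
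edges are on opposite sides, and $\ga$ is even.
\end{proof}

\section{Big picture}\label{s:big}

Dilation does change the problem. By Lemma~\ref{l:rhombus}(b), the rhombus
$\rho(\frac12,\frac12)$ cannot be domed, while some $2^k\rho(\frac12,\frac12)$ can. Here the
difference is explained by a wall over $\zz$, and we expect that it always is.

\begin{conj}
An integral curve can be domed if and only if it is even at every wall over~$\zz$.
\end{conj}

Theorem~\ref{t:main} proves the ``only if'' part. It also proves the ``if'' part for some dilate
$2^k\ga$, since a curve which is even at all walls over $\zz$ is even at all walls over~$\zh$.
Our method stops there, because the proof of Proposition~\ref{p:obstruct} cannot distinguish
from zero a class killed by a power of~$\Phi$. It also gives no bound on~$k$.

\section{Final remarks}\label{s:finrem}

\subsection{}
The proof in \cite{GP} applies places to a doubly periodic surface built from a dome over a
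rhombus, following \cite{CSW,GG}. It also restricts the top degree part of $P$, see
\cite[\S4.6]{GP}. For general curves, Anan'in and Korshunov \cite{AK} showed by symplectic
methods that those with an orientable dome have measure zero. Miranda \cite{Mir} extended
this approach to cobordisms of curves. Convex domes are studied in~\cite{MIT}. We make no
claim that the domes in Theorem~\ref{t:main}(2) are orientable.

\subsection{}
Colorings in the style of Monsky \cite{Mon} were proposed as obstructions to domes in
\cite[\S5.4, \S6.4]{GP}. The closest precursor of Section~\ref{s:nec} is the work of Gallet,
Grasegger, Legersk\'y and Schicho \cite{GGLS} on flexible polyhedra. They obtain a coloring from
a limit at infinity, and use that distances on an isotropic plane are measured by a single
linear function. Our coordinate $Z$ modulo $\fm$ is a version of that function. One can also view
a wall as a cut in the tree of $\mathrm{PGL}_2$ over a valued field, cf.~\cite{Ser}.

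\subsection{}
Several ideas in the proof of the converse have analogues elsewhere. That colorings without
rainbow configurations come from valuations is the theme of Hales and Straus~\cite{HS}, for
projective planes. The graph of commuting generators on which a character is nontrivial is a
standard tool for the invariant of Bieri, Neumann and Strebel~\cite{BNS}. Testing nilpotence of a
Frobenius-linear map at the points of a spectrum is a basic principle in~\cite{BP}.

\end{document}
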